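\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newenvironment{algorithm}[1]
{\par\medskip\noindent\textbf{Algorithm} \textsc{#1}.\ }
{\hfill$\square$\par\medskip}

\title{A Monotone Algorithm for Alexandrov's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Alexandrov's Theorem, every convex polyhedral metric on the sphere is
realized by a convex polyhedron. Kane, Price, and Demaine approximate this
polyhedron in pseudopolynomial time by following a differential equation.
We give a simpler proof of their theorem. Our algorithm starts from the
intrinsic distances to one vertex and lowers them by a fixed step for as
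long as a local test allows. Two comparison arguments show that it stops at
the distances in space, up to a small error. The output is exactly convex,
and the exponents in the running time are much smaller.
\end{abstract}

\section{Introduction}

Glue finitely many Euclidean triangles along equal sides to form a sphere,
with total angle less than $2\pi$ at every vertex. Alexandrov's Theorem
\cite{Alexandrov} says that the resulting metric $M$ is that of the surface
of a convex polyhedron $P$, unique up to congruence. Here and below, a doubly
covered convex polygon counts as a polyhedron. The gluing does not show where
the edges of $P$ run, and Alexandrov's proof does not locate them. The
algorithmic problem is to recover $P$ from the triangles.

Sabitov's algebraic method \cite{Sabitov} solves this problem exactly, but
with polynomials of exponential degree \cite{FP}. Volkov \cite{Volkov} gave an
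extremal construction of $P$, and Bobenko and Izmestiev \cite{BI} obtained it
from a differential equation. Kane, Price, and Demaine \cite{KPD} made the
latter construction quantitative. Suppose that $M$ has $n$ vertices, spread
$S$ (a ratio of lengths, defined in Section~\ref{sec:bounds}), and angle
defects between $\eps_1$ and $2\pi-\eps_8$. They find a piecewise linear map
of $M$ into $\R^3$ with distortion at most $1+\eps_6$ and dihedral angles at
most $\pi+\eps_9$ in time
\[
 \widetilde O\bigl(n^{915/2}S^{832}/(\eps_0^{121}\eps_1^{445}\eps_8^{617})\bigr),
 \qquad \eps_0=\min(\eps_6/nS,\ \eps_9\eps_1^2/nS^6).
\]
Recent work still quotes their analysis \cite{Fernique}, and we know of no
other proof of a pseudopolynomial bound. We prove the following.

\begin{theorem}\label{thm:main}
Let $M$ be a convex polyhedral metric on the sphere with $n$ vertices, spread
$S$, and minimum defect $\delta$, and let $0<\eps\le1$. In time
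$O\bigl(n^{21}S^{17}/(\delta^{17}\eps^4)\bigr)$ one can find a convex
polyhedron $Q$ and a piecewise linear homeomorphism from $M$ to the surface of
$Q$ that distorts lengths by a factor of at most $1+\eps$.
\end{theorem}

Taking $\eps=\eps_6$ and $\delta\ge\eps_1$ gives the theorem of \cite{KPD}, with
$\eps_9=0$ and no dependence on $\eps_8$. As there, real arithmetic and
trigonometry take constant time per operation. We have not tried to optimize
the exponents.

Our approach is to fix a vertex $o$ and compute the distance in space from $o$
to each vertex $v$. We keep an overestimate $r_v$, initially just above the
intrinsic distance. The estimates determine a fan of tetrahedra about each
segment $ov$. If the dihedral angles of the fan add up to $2\pi$ or more, we
lower $r_v$ slightly. The analysis compares the fans with those of $P$ itself.
An estimate close to the truth is never lowered, so the process stops quickly.
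If some estimate is far too large, we slide a point outward from $o$ until its
distances to the vertices first dominate all the estimates. The vertex at
which equality holds can still be lowered.

This replaces the main parts of the proof in \cite{KPD}: the bound on an
inverse Jacobian by mixed volumes, the bound on a Hessian by computer algebra,
the bounds keeping an apex away from vertices, edges, and faces, and the
computation of weighted Delaunay triangulations. Unlike \cite{BI}, we do not
reprove that $P$ exists. We take this purely qualitative fact from
\cite{Alexandrov} and use it in the analysis only. The other results we assume
are textbook geometry.

Several ingredients have earlier sources. Radii as unknowns, driven to an
extreme under a one-sided condition on the angle about each radius, come from
Volkov \cite{Volkov}; see \cite{Izmestiev} for an account. The derivative in
Lemma~\ref{lem:mono} and the kind of concavity used in Lemma~\ref{lem:above}
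appear in \cite{BI}. Changing one unknown at a time, always in the same
direction, is the method of Oliker and Prussner \cite{OP} for Monge--Amp\`ere
equations, whose steps were counted in \cite{CKO}. Comparison of distances
from a movable point is a classical device in rigidity theory; see Alexandrov
and Sen'kin \cite{AS}. What we add is the local test, the two comparisons that
give it a running time and an error bound, and the rounding to an exactly
convex surface.

We also need shortest paths between the vertices of $M$. Much more efficient
methods are available \cite{KPD,LOSS,Dubois}, but we include a short one,
modeled on Yao's graph \cite{Yao}, to keep the proof self-contained.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:main} gives
the algorithm and the main argument. Section~\ref{sec:radii} contains the two
comparisons, Section~\ref{sec:test} analyzes the local test, and
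Section~\ref{sec:paths} computes the shortest paths.

\section{Background and Notation}\label{sec:background}

\subsection{Geometric notions}

The input is a triangulation of $M$, possibly with loops and multiple edges,
whose vertex set $V$ is the set of cone points. Write $d$ for distance in $M$,
$\theta_v$ for the total angle at $v$, and $\delta_v=2\pi-\theta_v>0$ for the
defect. A \emph{geodesic} is a locally shortest path of unit speed. No
geodesic passes through a vertex. Since $M$ is nonnegatively curved, we have
two standard forms of Toponogov's comparison \cite[Chapters 4 and 10]{BBI}.
\begin{itemize}
\item[(T1)] For any point $o$ and geodesic $\gamma$, the function
  $d(o,\gamma(t))^2-t^2$ is concave.
\item[(T2)] If shortest paths of lengths $A,A'$ leave a point at angle
  $\psi\le\pi$, their other ends are at squared distance at most
  $A^2+A'^2-2AA'\cos\psi$.
\end{itemize}

By Alexandrov's Theorem there are a convex polyhedron $P$ and an isometry $F$
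from $M$ to its surface. The vertices of $P$ are the points $p_v=F(v)$. Each
edge of $P$ is the unique shortest path between its ends. For $x\in M$, let
$K_x$ be the convex cone generated by $P-F(x)$. The \emph{link} of $v$ is the
closed curve of length $\theta_v$ that the surface of $K_v$ traces on the unit
sphere.

When a geodesic crosses an edge of $P$ at $x$, the velocity of its image in
$\R^3$ jumps by a vector $J$, and
\begin{equation}\label{eq:bend}
 \ip Jb\ge0\qquad\text{for all } b\in K_x.
\end{equation}
Indeed, let $m_1,m_2$ be the unit vectors perpendicular to the edge that point
into its two faces. Then $J$ is a positive multiple of $m_1+m_2$, while $K_x$
is generated by $m_1$, $m_2$, and the two directions of the edge.

\subsection{Profiles}

Fix a vertex $v$, and let $C_v$ be the flat cone of angle $\theta_v$ tangent to
$M$ at $v$. The differential $dF$ maps $C_v$ onto the surface of $K_v$. For
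each vertex $u\ne v$, choose a shortest path from $v$ to $u$, with initial
direction $e_u\in C_v$. These $n-1$ directions are distinct, and they include
those of the edges of $P$ at $v$. They therefore cut $C_v$ into sectors of
angle less than $\pi$, each lying in a face of $P$.

\begin{definition}
A \emph{profile} at $v$ is a continuous function $g:C_v\to\R$ that is linear
on each sector. It is determined by the values $g(e_u)$. It is \emph{convex}
if it is convex along every straight line missing the apex. Its \emph{slope}
is the largest norm of its gradient.

Number the directions cyclically as $e_k$, put $g_k=g(e_k)$, and let $\psi_k$
be the angle from $e_k$ to $e_{k+1}$. The \emph{total angle} of $g$ is
\begin{equation}\label{eq:omega}
 \omega(g)=\sum_k\arccos
 \frac{\cos\psi_k-g_kg_{k+1}}{\sqrt{(1-g_k^2)(1-g_{k+1}^2)}}
\end{equation}
if the slope is less than $1$, and $\omega(g)=\infty$ otherwise.
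\end{definition}

To interpret \eqref{eq:omega}, lay sector $k$ in the horizontal plane and let
$y$ be the gradient of $g$ there. The unit vector $N=(y,\sqrt{1-|y|^2})$
satisfies $\ip N{e_k}=g_k$ and $\ip N{e_{k+1}}=g_{k+1}$. The $k$th term is the
angle at $N$ of the nondegenerate spherical triangle $Ne_ke_{k+1}$.

Two kinds of profile will occur. A vector $b\in K_v$ gives the profile
$g^b(e)=\ip b{dF(e)}$, which is convex by \eqref{eq:bend}. A \emph{radius
assignment} $r:V\to\R_{>0}$ gives the profile $c$ with
\begin{equation}\label{eq:cos}
 c(e_u)=\frac{r_v^2+d(u,v)^2-r_u^2}{2r_v\,d(u,v)} .
\end{equation}
The algorithm knows $c$, and the analysis compares it with $g^b$.

\subsection{Notation for bounds}\label{sec:bounds}

Let $\delta=\min_v\delta_v$, let $\ell$ be the least distance between distinct
vertices, $D$ the diameter of $M$, and $L$ the length of the longest input
edge. The \emph{spread} is $S=\max(D,L)/\ell$, as in \cite[Section 2.3]{KPD}.
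All our estimates use the single parameter
\[ h=\ell\sin(\delta/4). \]
Scale $M$ so that its $3n-6$ input edges have total length $1$. Then vertices
are at distance at most $1$, both in $M$ and in $\R^3$, and
$1/(3nS)\le\ell\le1/(n-1)$. Hence
\[ h\le 1/2,\qquad n=O(1/h),\qquad 1/h=O(nS/\delta). \]

\begin{lemma}\label{lem:axis}
For each vertex $v$ there is a unit vector $w_v\in K_v$ with
$\ip{w_v}{p_u-p_v}\ge h$ for all $u\neq v$. Consequently any three vertices of
$P$ span a triangle whose altitudes are at least $h$.
\end{lemma}
\begin{proof}
Let $e',e''$ divide the link into two halves of equal length. The angle
$2\varphi$ between them is at most $\theta_v/2<\pi$. Put
$w_v=(e'+e'')/(2\cos\varphi)$. If a point $e$ of the link makes angles
$\alpha',\alpha''$ with $e',e''$, then $\alpha'+\alpha''\le\theta_v/2$ and
$|\alpha'-\alpha''|\le2\varphi$, so
\[
 \ip{w_v}e=\frac1{\cos\varphi}\cos\frac{\alpha'+\alpha''}2
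 \cos\frac{\alpha'-\alpha''}2\ge\cos(\theta_v/4)=\sin(\delta_v/4).
\]
This proves the inequality when $uv$ is an edge of $P$. In general $p_u-p_v$
is a nonnegative combination of the edge vectors at $p_v$. The coefficients
sum to at least $1$ because $p_u$ is an extreme point, so the inequality
follows. Finally, the smallest altitude of a triangle has its foot on the
opposite side, and the inequality keeps all of that side at distance at least
$h$.
\end{proof}

\section{Main Theorem}\label{sec:main}

Here we derive Theorem~\ref{thm:main} from the results of the later sections.
Suppose that $h$ and the shortest paths have been computed, and that the
directions at each vertex have been sorted. Given a radius assignment, the
following test makes the profile at $v$ convex and then measures it.

\begin{algorithm}{Overfull}
Start with the profile $g=c$ of \eqref{eq:cos} and with all directions
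\emph{active}. While there is an active direction across which $g$ is not
convex, do the following. If it is the only active direction, or if the angles
to its two active neighbors sum to at least $\pi$, answer no. Otherwise
deactivate it, and redefine $g$ between those neighbors by linear
interpolation. Once $g$ is convex, answer yes if $\omega(g)\ge2\pi$, and no
otherwise.
\end{algorithm}

Only two directions need to be reexamined after a deactivation, so the test
takes time $O(n)$, like Graham's scan \cite{Graham}. Call $v$ \emph{overfull}
if the answer is yes. The main subroutine takes a vertex $o$ and a tolerance
$0<\eta\le1$.

\begin{algorithm}{Shrink}
Set $r_v^2=d(o,v)^2+\eta^2$ for every $v$. While some vertex $v$ is overfull,
decrease $r_v^2$ by $\tau=h\eta^2/2$.
\end{algorithm}

\begin{theorem}\label{thm:shrink}
Algorithm \textsc{Shrink} stops in time $O(n^3/(h\eta^2))$, and then
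$|p_v-p_o|\le r_v\le|p_v-p_o|+\eta$ for every $v$.
\end{theorem}
\begin{proof}
The inequalities $r_v^2\ge|p_v-p_o|^2+\eta^2$ hold at the start, and
Lemma~\ref{lem:below} shows that each step preserves them. So each $r_v^2$
falls by at most $1$, and there are at most $n/\tau$ steps, each costing
$O(n^2)$. At the end no vertex is overfull, and Lemma~\ref{lem:above} gives
the upper bound.
\end{proof}

It remains to turn distances into coordinates, and coordinates into a map. The
first step is Cholesky factorization with pivoting.

\begin{lemma}\label{lem:coords}
Given all the distances $|p_u-p_v|$ to within $\eta$, one can find in time
$O(n^2)$ points $x_v$ such that $|x_v-p_v|=O(\sqrt\eta)$ after an isometry of
$\R^3$ is applied to $P$.
\end{lemma}
\begin{proof}
With one vertex as the origin, the distances give the Gram matrix of the $p_v$
to within $O(\eta)$. Suppose in general that $G$ is entrywise within $\zeta$
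of the Gram matrix of vectors $y_v$, and let $G_{zz}$ be its largest diagonal
entry. If $G_{zz}\le2\zeta$, then every $|y_v|$ is $O(\sqrt\zeta)$, and we
output zero for the remaining coordinates.

Otherwise put $\mu=\sqrt{G_{zz}}$. Then every $|y_v|$ is $O(\mu)$, and $|y_z|$
is within $\zeta/\mu$ of $\mu$. So $G_{zv}/\mu$ is the coordinate of $y_v$
along $y_z$, with error $O(\zeta/\mu)=O(\sqrt\zeta)$. These coordinates are
$O(\mu)$, so $G_{uv}-G_{zu}G_{zv}/\mu^2$ is within $O(\zeta)$ of the Gram
matrix of the projections to $y_z^\perp$. Three such steps exhaust $\R^3$.
\end{proof}

The convex hull of the $x_v$ need not have the same edges as $P$. However, the
two polyhedra share all edges at which they bend appreciably, and this is
enough.

\begin{lemma}\label{lem:round}
There is a constant $c_0>0$ with the following property. Given points with
$|x_v-p_v|\le\xi=c_0\eps h^4$, one can find in time $O(n^3\log n)$ a piecewise
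linear homeomorphism, of distortion at most $1+\eps$, from $M$ to the surface
of $Q=\operatorname{conv}\{x_v\}$.
\end{lemma}
\begin{proof}
Implied constants in this proof do not depend on $c_0$, which we take small.
For $0\le t\le1$, let $P_t$ be the convex hull of the points
$p_v^t=(1-t)p_v+tx_v$. Its diameter is at most $2$, and
$\ip{w_v}{p_u^t-p_v^t}\ge h/2$ for $u\ne v$. Thus all the $p_v^t$ are
vertices, and the triangles they span have altitudes at least $h/2$.

\emph{Sharp edges.} Let $\phi_t(u,v)$ be the least angle of a dihedral wedge
that has axis $p_u^tp_v^t$ and contains all the vertices. It is less than
$\pi$ exactly when $uv$ is an edge of $P_t$, and it is then the dihedral angle
of that edge. The cross product of two sides of a vertex triangle has length
at least $h^2/4$ and varies with $t$ by $O(\xi)$. Hence the angles between
these triangles about a common side vary by $O(\xi/h^2)$, and
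\[ |\phi_t(u,v)-\phi_1(u,v)|\le\beta:=C\xi/h^2=O(c_0\eps h^2) \]
for an absolute constant $C$. Call $uv$ \emph{sharp} if
$\phi_1(u,v)<\pi-\beta$. A sharp pair is an edge of every $P_t$, and every
other edge of $P_t$ has exterior dihedral angle at most $2\beta$.

\emph{The sharp edges cut the surface of $P_t$ into convex polygons.} The link
of $v$ in $P_t$ lies in the cap $\ip{w_v}e\ge h/4$. Its sides have length at
least $h/4$, and it turns at each corner by the exterior dihedral angle.
Suppose we could walk a distance $\pi$ along it, going around repeatedly if
necessary, without passing a sharp edge. The walk would turn $O(1/h)$ times,
by at most $2\beta$ each time. Straightening these turns would move its end by
$O(\beta/h)=O(c_0h)$, to the antipode of its start. But that antipode is at
distance at least $h/2$ from the cap, a contradiction.

So every vertex has a sharp edge, and consecutive sharp edges make angles less
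than $\pi$ on the surface. Each piece is therefore flat, with at least one
corner and with all corners convex. By Gauss--Bonnet it is a disk, and hence
isometric to a convex polygon.

A segment joining two corners $u,v$ of such a polygon crosses each of the
$O(n)$ edges of $P_t$ at most once. In $\R^3$ it thus turns by $O(n\beta)$ in
total, so its length is
\begin{equation}\label{eq:chord}
 \bigl(1+O(n^2\beta^2)\bigr)\,|p_u^t-p_v^t|=|p_u-p_v|+O(c_0\eps h^2).
\end{equation}
The left side also shows that distinct corners are distinct vertices.

\emph{The polygons of $P$ and $Q$ have the same vertex cycles.} Three edges at
a vertex of a convex polyhedron are never coplanar. So the determinant of any
three sharp edges at $v$ keeps its sign as $t$ varies. These signs determine
the cyclic order of the sharp edges at $v$, as seen from outside; for two
edges there is only one order. The cyclic orders in turn determine the vertex
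cycles.

\emph{The map.} Compute $Q$ and the sharp pairs. On $M$, the sharp edges are
among the known shortest paths, so we can read off the sides and angles of the
polygons they bound. Match these with the polygons of $Q$ having the same
vertex cycles. Triangulate the faces of $Q$ by diagonals, draw the
corresponding diagonals in the convex polygons of $M$, and map each triangle
$uvz$ affinely to $x_ux_vx_z$. This is a homeomorphism.

By \eqref{eq:chord}, both triangles have side lengths within $O(c_0\eps h^2)$
of those of $p_up_vp_z$. A unit vector in the plane of $p_up_vp_z$ has the
form $\sum\lambda_ip_i$ with $\sum\lambda_i=0$, and $|\lambda_i|\le1/h$ by
Lemma~\ref{lem:axis}. Its affine image in a triangle with sides $l_{ij}$ has
squared length $-\sum_{i<j}\lambda_i\lambda_jl_{ij}^2$, which for both of our
triangles is $1+O(c_0\eps)$. So the distortion is at most $1+\eps$. The time
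is dominated by computing each $\phi_1(u,v)$, which takes $O(n\log n)$ by
sorting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find $h$ and the shortest paths in time $O(h^{-11})$ by
Theorem~\ref{thm:paths}. Let $\eta$ be a small constant times $\eps^2h^8$, and
run \textsc{Shrink} from every vertex. Then apply Lemmas~\ref{lem:coords}
and~\ref{lem:round}. The total time is
$O(n^4/(h\eta^2))=O(n^4/(\eps^4h^{17}))$, and $1/h=O(nS/\delta)$.
\end{proof}

\section{Bounding the Radii}\label{sec:radii}

Place the origin at $p_o$. We use only the following property of the test,
which is proved in Section~\ref{sec:test}.

\begin{lemma}\label{lem:test}
Let $c$ be the profile of a radius assignment at $v$, and let $b\in K_v$.
\begin{itemize}
\item[(a)] If $|b|<1$ and $c(e_u)\le g^b(e_u)$ for every edge $vu$ of $P$,
  then $v$ is not overfull.
\item[(b)] If $|b|=1$ and $c(e_u)\ge g^b(e_u)$ for every $u\ne v$, then $v$ is
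  overfull.
\end{itemize}
\end{lemma}

\subsection{From below}

\begin{lemma}\label{lem:below}
Suppose $r_u^2\ge|p_u|^2+\eta^2$ for all $u$. If
$r_v^2<|p_v|^2+\eta^2+\tau$, then $v$ is not overfull.
\end{lemma}
\begin{proof}
Put $b=(-p_v+\eta^2w_v/4)/r_v\in K_v$. Since $|p_v|$ and $\eta$ are at most
$1$, we have $(|p_v|+\eta^2/4)^2<|p_v|^2+\eta^2\le r_v^2$, so $|b|<1$. For an
edge $vu$ of $P$ we have $d(u,v)=|p_u-p_v|$, and hence
\[
 r_v^2+d(u,v)^2-r_u^2<2\ip{-p_v}{p_u-p_v}+\tau\le2r_v\ip b{p_u-p_v}
\]
by Lemma~\ref{lem:axis}. Thus $c(e_u)\le g^b(e_u)$, and
Lemma~\ref{lem:test}(a) applies.
\end{proof}

\subsection{From above}

We compare the radii with distances from the point $a_s=-sw_o$, which lies
outside $P$ for $s>0$. On the part of the surface that faces $a_s$, these
exceed the intrinsic distances from $o$. This is a form of the
Busemann--Feller lemma.

\begin{lemma}\label{lem:visible}
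If $s>0$ and $a_s-F(x)\notin K_x$, then $|a_s-F(x)|^2\ge d(o,x)^2+s^2$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the nearest-point projection onto $P$. By Lemma~\ref{lem:axis},
$\Pi a_s=p_o$. The segment from $F(x)$ to $a_s$ meets $P$ only at $F(x)$, so
$\Pi$ takes it to a path on the surface from $x$ to $o$. (If $P$ is flat, use
the sheet containing $x$.) That path has length at least $d(o,x)$. Projection
onto a convex set satisfies
\[ |\Pi y-\Pi y'|^2+|(y-\Pi y)-(y'-\Pi y')|^2\le|y-y'|^2, \]
so the map $y\mapsto(\Pi y,|y-\Pi y|)\in\R^3\times\R$ does not increase
length. Along the segment its last coordinate goes from $0$ to $s$. The image
of the segment therefore has length at least $\sqrt{d(o,x)^2+s^2}$.
\end{proof}

\begin{lemma}\label{lem:above}
Suppose $0<r_u^2\le d(o,u)^2+\eta^2$ for all $u$, and no vertex is overfull.
Then $r_u\le|p_u|+\eta$ for all $u$.
\end{lemma}
\begin{proof}
Take the least $s\ge\eta$ such that $r_u\le|p_u-a_s|$ for all $u$. If $s=\eta$
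we are done. Otherwise write $a=a_s$. By minimality, $r_v=|p_v-a|$ for some
$v$, and we show that this $v$ is overfull. Define
\[ B(x)=\min\bigl\{|F(x)-a|^2,\ d(o,x)^2+\eta^2\bigr\}. \]
Then $r_u^2\le B(u)$ for all $u$, and $r_v^2=B(v)=|p_v-a|^2$. Because
$s>\eta$, Lemma~\ref{lem:visible} shows that $a-F(x)\in K_x$ wherever the
first term attains the minimum. In particular $b=(a-p_v)/r_v$ is a unit vector
in $K_v$.

Let $\gamma$ be the chosen shortest path from $v$ to $u$. We claim that
$B(\gamma(t))-t^2$ is concave, which can be checked near each interior point
$x$ of $\gamma$. By (T1), $d(o,\gamma(t))^2+\eta^2-t^2$ is concave. This
settles the claim near $x$ unless the first term attains the minimum there. In
that case, $|F(\gamma(t))-a|^2-t^2$ is piecewise linear, and its slope at $x$
either does not change or jumps by $-2\ip{a-F(x)}J\le0$, by \eqref{eq:bend}.
So near $x$ we have a minimum of two concave functions, and the claim follows.

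For small $t$ we have $F(\gamma(t))=p_v+t\,dF(e_u)$, so
\[ B(\gamma(t))-t^2\le r_v^2-2t\,r_v\,g^b(e_u), \]
with equality at $t=0$. By concavity the inequality holds up to $t=d(u,v)$.
There it gives $r_u^2-d(u,v)^2\le r_v^2-2d(u,v)r_vg^b(e_u)$, that is,
$c(e_u)\ge g^b(e_u)$. By Lemma~\ref{lem:test}(b), $v$ is overfull, a
contradiction.
\end{proof}

\section{Lemmas on Profiles}\label{sec:test}

We prove Lemma~\ref{lem:test} by showing that $\omega$ is monotone and
evaluating it on the profiles $g^b$.

\begin{lemma}\label{lem:mono}
The slope of a convex profile $g$ equals $\max_{|e|=1}g(e)$. If $g\le g'$ are
convex profiles, then $\omega(g)\le\omega(g')$.
\end{lemma}
\begin{proof}
Clearly the maximum is at most the slope, with equality if $g=0$. Conversely,
let $y\ne0$ be the gradient on some sector, and travel a distance $T$ in
direction $y$ from a generic point of that sector. By convexity we reach a
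point where $g\ge T|y|-O(1)$, at distance $T+O(1)$ from the apex. Letting
$T\to\infty$ shows that the maximum is at least $|y|$.

For the second statement we may assume that $g'$ has slope less than $1$. Then
all profiles on the segment from $g$ to $g'$ are convex and have slope less
than $1$. Along this segment each $\rho_k=\arccos g_k$ is nonincreasing, so it
suffices to show that $\partial\omega/\partial\rho_k\le0$ at a convex profile.

Let $\alpha,\alpha'\in(0,\pi)$ be the angles at $e_k$ of the two spherical
triangles having the side $Ne_k$, whose length is $\rho_k$. Differentiating
the spherical law of cosines gives
\[
 \frac{\partial\omega}{\partial\rho_k}=-\frac{\cot\alpha+\cot\alpha'}{\sin\rho_k}.
\]
The derivatives of the profile perpendicular to $e_k$, into the two sectors,
are $\sin\rho_k\cos\alpha$ and $\sin\rho_k\cos\alpha'$. Convexity says that
their sum is nonnegative. Hence $\alpha+\alpha'\le\pi$, and
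$\cot\alpha+\cot\alpha'\ge0$.
\end{proof}

\begin{lemma}\label{lem:value}
Let $b\in K_v$. If $|b|<1$ then $\omega(g^b)<2\pi$, and if $|b|=1$ then
$\omega(g^b)\ge2\pi$.
\end{lemma}
\begin{proof}
When the slope is less than $1$, formula \eqref{eq:omega} is the sum of the
face angles of $K_v$, measured with the form $\ip y{y'}-\ip by\ip b{y'}$. If
$|b|<1$, this form is a Euclidean inner product, and the face angles of a
pointed convex cone sum to less than $2\pi$. If $|b|=1$ and $b$ is interior to
$K_v$, the form measures projections to $b^\perp$. The surface of $K_v$
projects bijectively onto that plane, so the sum is $2\pi$. If $|b|=1$ and $b$
is on the surface of $K_v$, the slope is $1$ and $\omega=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Throughout \textsc{Overfull}, consecutive active directions are less than
$\pi$ apart, and $g$ is the linear interpolation of the values of $c$ at those
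directions. Each deactivation lowers $g$, so $g\le c$.

(a) Suppose the test reaches a convex $g$. Then $g\le g^b$ on the edges of
$K_v$. On each face $g$ is convex and $g^b$ is linear, so $g\le g^b$
everywhere. The two lemmas give $\omega(g)\le\omega(g^b)<2\pi$.

(b) Since $g^b$ is convex and is at most $c$ at the active directions, we have
$g^b\le g$ throughout. We check that the test cannot answer no inside its
loop. If $g$ is not convex across the only active direction, then its value
there is negative. So $g<0$ in all directions, whereas
$\max_{|e|=1}g^b(e)\ge0$ by Lemma~\ref{lem:mono}. If $g$ is not convex across
a direction whose two adjacent active sectors total at least $\pi$, choose
unit vectors $e,e'$ in these sectors at angle $\pi$ across it. Then
$g(e)+g(e')<0$, whereas $g^b(e)+g^b(e')\ge0$ by convexity on the half-plane
between them. Both cases contradict $g^b\le g$. So the test reaches a convex
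$g$, and $\omega(g)\ge\omega(g^b)\ge2\pi$.
\end{proof}

\section{Shortest Paths on a Polyhedral Surface}\label{sec:paths}

\begin{theorem}\label{thm:paths}
In time $O(h^{-11})$ one can compute $h$ and, for each ordered pair of
distinct vertices, the length and initial direction of a shortest path between
them.
\end{theorem}

The method is to find the nearest vertex in each of many narrow wedges. Let
$W$ be a closed wedge at $v$ contained in one corner of an input triangle. Let
$\rho$ be the least length of a geodesic that leaves $v$ in $W$ and ends at a
vertex, possibly $v$ itself.

\begin{algorithm}{Nearest-Vertex}
Lay that triangle in the plane, and call its side opposite $v$ \emph{open}. At
all times, let $\bar\rho$ be the minimum of $1$ and the distances from the
apex to the other laid-out vertices in $W$. While some open side has a point
in $W$ at distance less than $\bar\rho$, take the side with the nearest such
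point. Close it, lay out the triangle behind it, and open the other two sides
of that triangle. Finally, return the segment to a laid-out vertex in $W$ at
distance $\bar\rho$, if there is one.
\end{algorithm}

\begin{lemma}\label{lem:wedge}
Algorithm \textsc{Nearest-Vertex} takes time $O(h^{-8})$. If $\rho\le1$ it
returns a geodesic of length $\rho$ from $v$ to a vertex, starting in $W$, and
otherwise it returns nothing.
\end{lemma}
\begin{proof}
Let $W'$ be the convex set of points of $W$ whose distance from the apex is
positive and less than $\min(\rho,1)$. Following geodesics from $v$ maps $W'$
locally isometrically into $M\setminus V$. The input edges pull back to
disjoint chords, which cut $W'$ into cells adjacent to one another in a tree.

By induction, each laid-out triangle meets $W'$ in exactly one cell. So no
laid-out vertex lies in $W'$, and the open sides meeting $W'$ are the chords
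that lead to unvisited cells. These are taken before any other side. When none
remains we have $\bar\rho=\min(\rho,1)$, since a geodesic of length $\rho\le1$
to a vertex ends at a corner of the last triangle it crosses. The loop then
stops, and a returned vertex lies in the closure of a cell, as required. Each
step takes time linear in the number of chords, so it suffices to show that
there are $O(h^{-4})$ chords.

Triangulate the faces of $P$ by diagonals. By Lemma~\ref{lem:axis}, these
triangles have altitudes and angles at least $h$; in particular
$\theta_z\ge h$ for all $z$. Their barycentric coordinates are
$(1/h)$-Lipschitz on $M$, and at each point one of them is at least $1/3$. So
every set of diameter less than $h/3$ lies in the open star of some vertex
$z$, which is a part of the cone $C_z$.

Cut $W'$ into $O(h^{-2})$ convex pieces and the input edges into $O(1/h)$
segments, all of diameter less than $h/6$. If a segment meets the image of a
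piece, both lie in one star. In the universal cover of $C_z$ minus its apex,
each spans an angle of at most $\pi$, and the lifts of the segment are
$\theta_z$ apart. So a lift of the piece meets $O(1/h)$ lifts of the segment,
each in a connected set. The product of the three counts is $O(h^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
For a parameter $\alpha\le1/2$, divide the corners of the input triangles into
$O(n/\alpha)$ wedges of angle at most $\alpha$, and run
\textsc{Nearest-Vertex} on each. Consider a wedge in which a shortest path
$\gamma$ from $v$ to $u\ne v$ starts. It returns a geodesic of length
$\rho\le d(v,u)$ to some vertex $z$. A circular arc of length at most
$\alpha\rho$ joins $z$ to $\gamma(\rho)$, so
\begin{equation}\label{eq:yao}
 d(z,u)\le d(v,u)-\rho+\alpha\rho .
\end{equation}
In particular $z\ne v$.

First take $\alpha=1/2$. Applying this to a closest pair shows that $\ell$ is
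the least length of a returned geodesic with distinct ends. This gives $h$.

Now take $\alpha=h^2$, and suppose that $z\ne u$. Put $A=d(v,z)$ and
$A'=d(z,u)$, both at least $\ell$. Any two directions at $z$ make an angle of
at most $\theta_z/2$, so (T2) gives
\[ d(v,u)^2\le(A+A')^2-4AA'\sin^2(\delta_z/4)\le(A+A')^2-4h^2 . \]
All three distances are at most $1$, so $A+A'-d(v,u)\ge4h^2/3$. But
\eqref{eq:yao} and $A\le\rho\le1$ bound this difference by $h^2$. Hence $z=u$,
and the returned geodesic is a shortest path. For each pair we keep the
shortest geodesic returned. The total time is $O(nh^{-2}h^{-8})=O(h^{-11})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrov}
A.~D. Alexandrov. \emph{Convex Polyhedra}. Springer, 2005.

\bibitem{AS}
A.~D. Alexandrov and E.~P. Sen'kin. On the rigidity of convex surfaces.
\emph{Vestnik Leningrad. Univ.} 10, 1955.

\bibitem{BI}
A.~I. Bobenko and I.~Izmestiev. Alexandrov's theorem, weighted Delaunay
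triangulations, and mixed volumes. \emph{Ann. Inst. Fourier} 58:447--505, 2008.

\bibitem{BBI}
D.~Burago, Yu.~Burago, and S.~Ivanov. \emph{A Course in Metric Geometry}.
American Mathematical Society, 2001.

\bibitem{CKO}
L.~A. Caffarelli, S.~A. Kochengin, and V.~I. Oliker. On the numerical solution
of the problem of reflector design with given far-field scattering data.
\emph{Contemp. Math.} 226:13--32, 1999.

\bibitem{Dubois}
L.~Dubois. Computing the intrinsic Delaunay triangulation of a closed
polyhedral surface. arXiv:2601.03954, 2026.

\bibitem{FP}
M.~Fedorchuk and I.~Pak. Rigidity and polynomial invariants of convex
polytopes. \emph{Duke Math. J.} 129:371--404, 2005.

\bibitem{Fernique}
T.~Fernique. Telstar balls gone wild. arXiv:2606.28415, 2026.

\bibitem{Graham}
R.~L. Graham. An efficient algorithm for determining the convex hull of a
finite planar set. \emph{Inform. Process. Lett.} 1:132--133, 1972.

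\bibitem{Izmestiev}
I.~Izmestiev. A variational proof of Alexandrov's convex cap theorem.
\emph{Discrete Comput. Geom.} 40:561--585, 2008.

\bibitem{KPD}
D.~Kane, G.~N. Price, and E.~D. Demaine. A pseudopolynomial algorithm for
Alexandrov's Theorem. In \emph{Proc. WADS 2009}, LNCS 5664, pages 435--446.
We refer to the full version, arXiv:0812.5030.

\bibitem{LOSS}
M.~L\"offler, T.~Ophelders, R.~I. Silveira, and F.~Staals. Shortest paths in
portalgons. In \emph{Proc. SoCG 2023}. arXiv:2303.08937.

\bibitem{OP}
V.~I. Oliker and L.~D. Prussner. On the numerical solution of the equation
$z_{xx}z_{yy}-z_{xy}^2=f$ and its discretizations, I. \emph{Numer. Math.}
54:271--293, 1988.

\bibitem{Sabitov}
I.~Kh. Sabitov. The volume as a metric invariant of polyhedra.
\emph{Discrete Comput. Geom.} 20:405--425, 1998.

\bibitem{Volkov}
Yu.~A. Volkov. Existence of convex polyhedra with prescribed development
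(thesis, 1955). \emph{Zap. Nauchn. Sem. POMI} 476:50--78, 2018.

\bibitem{Yao}
A.~C. Yao. On constructing minimum spanning trees in $k$-dimensional spaces
and related problems. \emph{SIAM J. Comput.} 11:721--736, 1982.

\end{thebibliography}

\end{document}
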